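\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\def\qed{\ifvmode\mbox{ }\else\unskip\fi\hskip 1em plus 10fill$\Box$}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}

\title{The minimum degree threshold for pancyclicity of Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph is {\em pancyclic} if its cycles realise every length from $3$ to $n$.
Keevash and Sudakov proved that a Hamiltonian graph with minimum degree $\delta$ and independence
number $\alpha$ is pancyclic if $\delta \ge 600\alpha$. We find the exact threshold for large $n$:
it suffices that $\delta \ge 2\alpha-1$, and for every $\alpha \ge 2$ it does not suffice that
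$\delta \ge 2\alpha-2$. More generally, a large Hamiltonian graph with $\delta \ge (1+\eps)\alpha$
has cycles of all lengths in $[3,\delta+1] \cup [2\alpha+1,n]$, and neither interval can be
extended. If such a graph is also $3$-connected then it is pancyclic.
\end{abstract}

\section{Introduction}

A graph on $n$ vertices is {\em Hamiltonian} if it has a cycle of length $n$, and {\em pancyclic}
if it has a cycle of each length from $3$ to $n$. Bondy \cite{B} proposed that natural sufficient
conditions for the first property should give the second as well, apart from simple exceptions.
A much studied test of this principle is the theorem of Chv\'atal and Erd\H{o}s \cite{CE} that a
graph $G$ is Hamiltonian if its connectivity $\kappa(G)$ is at least its independence number
$\alpha(G)$. Jackson and Ordaz \cite{JO} conjectured that $\kappa(G)>\alpha(G)$ forces pancyclicity.

Keevash and Sudakov \cite{KS} proved that $\kappa(G) \ge 600\alpha(G)$ is enough. In fact they
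used connectivity only to obtain a Hamilton cycle: their main theorem says that every Hamiltonian
graph with minimum degree $\delta(G) \ge 600\alpha(G)$ is pancyclic. The connectivity statement is
now well understood for large graphs. Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS2} reduced
the constant to $1+o(1)$, Letzter \cite{L} proved the Jackson--Ordaz conjecture, and Liu, Yang and
Zeng \cite{LYZ} allowed $\kappa(G)=\alpha(G)$ when $G$ has a triangle. There has been similar
progress on the problem of Erd\H{o}s \cite{E} in which one assumes that $G$ is Hamiltonian and $n$
is large in terms of $\alpha(G)$. Following \cite{KS,LS,D}, it was shown in \cite{DMS1} that
$n \ge (2+o(1))\alpha(G)^2$ suffices.

These results leave open the minimum degree problem, where the graph may have small cuts.
As far as we know, the constant $600$ has not been improved there. Our main result gives the exact
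answer for large graphs.

\begin{theo}\label{main}
There is $n_0$ such that every Hamiltonian graph $G$ on $n \ge n_0$ vertices with
$\delta(G) \ge 2\alpha(G)-1$ is pancyclic.
\end{theo}

This is a special case of the next theorem, which shows which cycle lengths can be missing when
the minimum degree is only slightly larger than the independence number.

\begin{theo}\label{spectrum}
For every $\eps>0$ there is $n_0$ such that every Hamiltonian graph $G$ on $n \ge n_0$ vertices
with $\delta(G) \ge (1+\eps)\alpha(G)$ contains a cycle of length $\ell$ whenever
$3 \le \ell \le \delta(G)+1$ or $2\alpha(G)+1 \le \ell \le n$.
\end{theo}

We also show that a gap between the two intervals requires a cut of size two and
a quadratic number of vertices.

\begin{theo}\label{three}
For every $\eps>0$ there are $c>0$ and $n_0$ with the following property. Suppose $G$ is a
Hamiltonian graph on $n \ge n_0$ vertices with $\delta(G) \ge (1+\eps)\alpha(G)$. If $G$ is
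$3$-connected, or if $n \le c\alpha(G)^2$, then $G$ is pancyclic.
\end{theo}

In particular, the hypothesis $\kappa(G) \ge (1+\eps)\alpha(G)$ in \cite{DMS2} can be replaced by
three of its consequences: Hamiltonicity, $3$-connectivity and the degree bound.

The following example, a variation on the ring of cliques in \cite{KS}, shows that these theorems
are sharp. Let $2 \le d \le 2k-2$. In a cycle $v_0v_1\cdots v_{2k}v_0$, replace each of
$v_1,v_3,\dots,v_{2k-1}$ by a clique of size $d-1$, completely joined to the two neighbouring
vertices. The resulting graph is Hamiltonian and has $kd+1$ vertices, minimum degree $d$ and
independence number $k$. A cycle through the edge $v_{2k}v_0$ has length at least $2k+1$. Any other
cycle lies in one clique together with its two neighbours, so has length at most $d+1$. Thus all
lengths from $d+2$ to $2k$ are missing. With $d=2k-2$ we see that the degree bound in Theorem
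\ref{main} cannot be lowered for any $\alpha(G) \ge 2$. (The example in \cite{KS} has minimum degree
$2k-3$.) The graph $K_{k,k}$ shows that Theorems \ref{spectrum} and \ref{three} fail for $\eps=0$.

Section 2 contains the tools that we need. The theorems are proved in Section 3,
and Section 4 discusses what remains open.

\medskip
\nib{Notation.}
For a vertex set $X$ we write $\alpha(X)$ for $\alpha(G[X])$. The ball $B(v,\rho)$ is the set of
vertices at distance at most $\rho$ from $v$. The length of a cycle $C$ is $|C|$, and an {\em arc}
of $C$ is a subpath. An {\em ear} of $C$ is a path that has two distinct ends on $C$, and no other
vertex and no edge in $C$. Thus a chord is an ear of length $1$.

\section{Preliminaries}

\subsection{Known results}

Besides the theorems of Menger and Ramsey, we use the following five results.

\begin{theo}[Chv\'atal and Erd\H{o}s \cite{CE}]\label{ce}
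If $G$ has at least three vertices and $\kappa(G)>\alpha(G)$ then $G$ is Hamiltonian,
and any two vertices are the ends of a Hamilton path.
\end{theo}

\begin{theo}[Keevash and Sudakov \cite{KS}]\label{ks}
A Hamiltonian graph $G$ with at least $150\alpha(G)^3$ vertices is pancyclic.
\end{theo}

\begin{theo}[Letzter {\cite[Lemma 2.3]{L}}]\label{short}
There is $0<c_0<1$ such that if $\alpha(G)$ is sufficiently large and $\delta(G)>\alpha(G)$ then
$G$ has a cycle of every length from $3$ to $c_0\alpha(G)$.
\end{theo}

\begin{theo}[Gould, Haxell and Scott \cite{GHS}]\label{ghs}
For every $c>0$ there is $K_0$ such that the following holds for large $n$. If $G$ has $n$
vertices, $\delta(G) \ge cn$, and $G$ has a cycle of length $m$, then $G$ has a cycle of every
length in $[K_0,m-K_0]$ with the same parity as $m$.
\end{theo}

\begin{theo}[Dragani\'c, Munh\'a Correia and Sudakov {\cite[Lemma 2.9]{DMS2}}, from \cite{DMS1}]\label{dms}
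Suppose $\alpha(G) \le k$ and $P$ is a path with $m>4k$ vertices. Then $G[V(P)]$ contains a path
with the same ends as $P$ that is shorter by at least $1$ and at most $\lceil 20k^2/m \rceil$.
\end{theo}

\subsection{Independence number}

We start with a standard greedy argument.

\begin{prop}\label{greedy}
Every graph $F$ has an independent set $I$ and positive integers $\tau(x)$, $x \in I$, with
$\sum_{x \in I}\tau(x)=|V(F)|$ and the following property. If $x \in I$, $S \sub V(F)\sm\{x\}$ and
$1 \le j \le \tau(x)-|S|$, then $F-S$ has a path with $j$ vertices starting at $x$.
\end{prop}

\nib{Proof.} Repeatedly choose a vertex $x$ of minimum degree in the current graph, let $\tau(x)-1$
be this degree, and delete $x$ and its neighbours. The chosen vertices form $I$. Each $x \in I$ lies
in a subgraph of minimum degree $\tau(x)-1$, in which the path can be built one vertex at a time. \qed

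\medskip
The next lemma explains the length $\delta(G)+1$ in Theorem \ref{spectrum}.

\begin{lemma}\label{blob}
Suppose $\alpha(B(v,2)) \le a$ and $\delta(G)$ is sufficiently large in terms of $a$. Then there is
$Q \sub B(v,2)$ such that $|Q| \ge \delta(G)+1$ and $G[Q]$ is $(a+1)$-connected.
\end{lemma}

\nib{Proof.} By Ramsey's theorem there is $M=M(a)$ such that any $M$ vertices of $B(v,2)$ include a
clique of size $a+1$, and $N(v)$ contains a clique $Q_0$ of size $(a+1)M$. Choose $Q$ maximal such
that $Q_0 \sub Q \sub B(v,2)$ and $G[Q]$ is $(a+1)$-connected.

Suppose $|Q| \le \delta(G)$. Then for each vertex of $Q_0$ we can select a neighbour outside $Q$,
and it lies in $B(v,2)$. By maximality no vertex is selected more than $a$ times, so at least $M$
vertices are selected. They include a clique $Y$ of size $a+1$, which is joined to $Q$ by $a+1$
disjoint edges. But then $G[Q \cup Y]$ is $(a+1)$-connected, a contradiction. \qed

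\subsection{Breadth first search}

Let $t,\lambda \ge 1$ be integers, and let $A$ be the set of integers $0 \le i \le t$ such that
$i<\lambda$ or $\lambda$ divides $i$. Every integer in $[0,t]$ is a sum of two elements of $A$.
A {\em $(t,\lambda)$-gadget} is a set $T$ of at most $2t+\lambda^2+1$ vertices, together with a
{\em base path} in $G[T]$ of some length $1 \le h \le \lambda$, whose ends are joined in $G[T]$ by a
path of length $h+i$ for every $i \in A$.

We find gadgets by adapting an argument of \cite{DMS1}; related uses of breadth first search appear
in \cite{EFRS,KS}. We ask only for the lengths given by $A$ in order to keep $T$ small.

\begin{lemma}\label{gadget}
Suppose $G$ has $n \ge 4k(t+1)$ vertices, $\alpha(G) \le k$ and $\lambda \ge \log_2 n$.
Then $G$ contains a $(t,\lambda)$-gadget.
\end{lemma}

\nib{Proof.} Pick a vertex $u$ and the least $i \ge 0$ with $|B(u,i+1)| \le 2|B(u,i)|$. Then
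$2^i \le n$, so $i \le \lambda$. Record $B(u,i)$, delete $B(u,i+1)$, and repeat in the remaining
graph. The recorded balls cover at least $n/2$ vertices and there are no edges between them.
Divide each ball into layers by distance from its centre. Either the even layers or the odd layers
have a union $U$ of size at least $k(t+1)$, and every edge of $G[U]$ lies within one layer.

By Proposition \ref{greedy}, $G[U]$ has a path $x_0 \cdots x_t$. It lies in one layer, at some
distance $1 \le h \le \lambda$ from a centre $u$. For each $i \in A$ take a path of length $h$ from
$u$ to $x_i$ in this ball and continue along $x_i \cdots x_0$. These paths have lengths $h+i$, and
together they use at most $t+1+\lambda|A| \le 2t+\lambda^2+1$ vertices. \qed

\subsection{Crossing ears}

Suppose $y,y',z,z'$ are distinct vertices in this order on a cycle, and we have disjoint ears from
$y$ to $z$ and from $y'$ to $z'$. Replacing the arcs from $y$ to $y'$ and from $z$ to $z'$ by the
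two ears gives a new cycle. We call this operation {\em switching}. The following observation
locates such pairs of ears.

\begin{prop}\label{grid}
Any set of more than $(h-1)(a+b)$ points in $\{1,\dots,a\} \times \{1,\dots,b\}$ includes $h$ points
that are strictly increasing in both coordinates.
\end{prop}

\nib{Proof.} The difference of the coordinates takes fewer than $a+b$ values,
so it is constant on some $h$ of the points. \qed

\subsection{Hamiltonicity}

The next proposition is the usual Chv\'atal--Erd\H{o}s insertion.

\begin{prop}\label{insert}
Suppose $\alpha(G) \le k$, $C$ is a cycle, and $x \notin V(C)$ has at least $k$ neighbours on $C$.
Then $G$ has a cycle with vertex set $V(C) \cup \{x\}$.
\end{prop}

\nib{Proof.} Write $y^+$ for the successor of $y$ on $C$. The vertex $x$ and the successors of its
neighbours span an edge. If it is $xy^+$ then replace $yy^+$ by $yxy^+$. If it is $y^+z^+$ then
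replace $yy^+$ and $zz^+$ by $yxz$ and $y^+z^+$. \qed

\medskip
Erd\H{o}s \cite{E} and Keevash and Sudakov \cite{KS} remove a vertex from a cycle by taking a chord
and putting back all but one of the skipped vertices. Using shortest chords, we can do this with
a much smaller minimum degree than in \cite{KS}, and still have many choices for the vertex removed.

\begin{lemma}\label{removable}
Suppose $1 \le s \le k$ and $G$ is a Hamiltonian graph on $n$ vertices with $\alpha(G) \le k$ and
$\delta(G) \ge k+s+2$. Then $G-y$ is Hamiltonian for at least $sn/(7k)$ vertices $y$.
\end{lemma}

\nib{Proof.} Cut a Hamilton cycle into vertex-disjoint paths with at most $6k+1$ vertices, so that
either there is only one path or each has at least $3k+1$ vertices. It suffices to find $s$ suitable
vertices on each such path $P$.

We shorten $P$ repeatedly until it has lost at least $s$ vertices. While it has lost fewer, it has a
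chord that does not join its two ends. Indeed, if $P$ was spanning this follows from the minimum
degree. Otherwise at least $2k+2$ vertices remain, and those in positions $1,3,\dots,2k+1$ span an
edge. At each step we take a chord that skips as few vertices as possible, and delete these vertices.

Let $S_1$ be the set deleted in the last step and $S_0$ the set deleted earlier. Then $|S_0|<s$,
and $S_1$ induces a path by minimality of the chord. Fix $y \in S_0 \cup S_1$. Each vertex of $S_1$
has at least $\delta(G)-|S_0|-2 \ge k$ neighbours on the shortened cycle, so by Proposition
\ref{insert} we can put back all of $S_1 \sm \{y\}$. Now each vertex of $S_0$ has at least
$\delta(G)-|S_0|-1 \ge k$ neighbours on the cycle, so we can put back all of $S_0 \sm \{y\}$. \qed

\section{Proofs}

Throughout this section $0<\eps<1$ is fixed, $n$ is sufficiently large, and $G$ is a Hamiltonian
graph on $n$ vertices with $\alpha(G)=k$ and $\delta(G) \ge (1+\eps)k$. We suppose that
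\begin{center}
{\em $G$ has no cycle of length $\ell$, where $3 \le \ell \le n$,}
\end{center}
and deduce a series of consequences. Theorem \ref{ks} gives $n<150k^3$, so $k$ is large, and then
Theorem \ref{short} gives $\ell>c_0k$. All constants, including those implied by $O$ and $\Omega$,
depend only on $\eps$. We set
$$\gamma=\eps^2/5000, \qquad q=\lceil 3000/\gamma \rceil, \qquad \theta=\gamma/(16q),$$
and let $\eta>0$ be sufficiently small in terms of these numbers and $c_0$.

The plan is as follows. We free a small proportion of the vertices from a Hamilton cycle, find
gadgets among them, and route a long cycle through these gadgets. As in \cite{DMS1,DMS2}, we then
shorten the cycle in steps small enough for the gadgets to fill in the intermediate lengths. When
this process gets stuck, the neighbourhoods of most vertices of the cycle have bounded independence
number. A weighting argument then produces many places where the cycle can be lengthened, which
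severely restricts its ears.

Fix an oriented Hamilton cycle $H$ of $G$.

\begin{lemma}\label{top}
There are sets $V(G)=Z_0 \supset Z_1 \supset \dots \supset Z_{\lfloor \gamma n \rfloor}$ such that,
for each $i$, we have $|Z_i|=n-i$, the graph $G[Z_i]$ is Hamiltonian, every vertex of $G$ has more
than $k$ neighbours in $Z_i$, and no two vertices outside $Z_i$ are consecutive on $H$.
\end{lemma}

\nib{Proof.} Let $s=\lfloor \eps k/3 \rfloor \ge \eps k/4$, and for each vertex $v$ fix a set $M_v$
of $k+3s \le 2k$ neighbours of $v$. We choose the sets $Z_i$ by a random process, which fails and
stops if some $M_v$ loses $s$ vertices.

Suppose $Z_i$ has been chosen without failure. Then $G[Z_i]$ has minimum degree at least $k+s+2$.
By Lemma \ref{removable} there are at least $\eps n/56$ vertices whose deletion leaves it
Hamiltonian. At most $2\gamma n \le \eps n/112$ of them are adjacent on $H$ to a vertex outside
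$Z_i$. We delete one of the others, chosen uniformly at random, to obtain $Z_{i+1}$.

Whatever the history, this vertex lies in a given $M_v$ with probability at most $p=224k/(\eps n)$.
So the probability that $M_v$ loses $s$ vertices is at most
$$\binom{\lfloor \gamma n \rfloor}{s}p^s \le (e\gamma np/s)^s \le (896e\gamma/\eps^2)^s \le 2^{-s}.$$
Since $n2^{-s}<1$, the process succeeds with positive probability. \qed

\medskip
It follows that $\ell<(1-\gamma)n$ and that $G$ has a cycle of length $n-1$. If $n<50k/\gamma$ then
$\delta(G) \ge \gamma n/50$, and Theorem \ref{ghs} with $m=n$ and $m=n-1$ gives all lengths from
$c_0k$ to $(1-\gamma)n$. This is impossible, so $n \ge 50k/\gamma$. Put
$$t=\min\{\lfloor \gamma n/(50k) \rfloor, \lfloor \eta k \rfloor\} \ge 1, \qquad
\lambda=\lceil \log_2 n \rceil=O(\log k), \qquad r=qt.$$
From now on a gadget means a $(t,\lambda)$-gadget; it has at most $3\eta k$ vertices. A cycle is
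{\em admissible} for a family of disjoint gadgets if it contains their base paths and none of their
other vertices. If there are at least $2q$ gadgets, then an admissible cycle of length $m$ yields
cycles of all lengths from $m$ to $m+r$.

\begin{lemma}\label{route}
There is a family of $2q$ or $2q+1$ disjoint gadgets with an admissible cycle of length more than $\ell$.
\end{lemma}

\nib{Proof.} Let $Z$ be a cycle with vertex set $Z_{\lfloor \gamma n/2 \rfloor}$. At least
$\gamma n/3$ vertices lie outside $Z$. By Lemma \ref{gadget} we can remove gadgets from them one at a
time as long as $\gamma n/6 \ge 4k(t+1)$ vertices remain. This gives $N$ disjoint gadgets, where
$$N \ge \frac{\gamma n}{18\eta k} \ge \frac{1}{\eta}.$$
Let $u_g,v_g$ be the ends of the base path of gadget $g$, and let $z_g$ be the successor of $v_g$ on
$H$. The vertices $z_g$ are distinct and lie on $Z$. Choose $k$ neighbours $y \ne z_g$ of $u_g$ on
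$Z$. For each of them, call the ear that goes from $y$ to $u_g$, along the base path, and on to $z_g$
a {\em link}. There are $kN$ links, and each vertex is an end of at most $N+k \le \theta kN/2$ of them.

Cut $Z$ greedily into vertex-disjoint arcs, called {\em pieces}, each with at most $\theta n$ vertices
and at most $\theta kN$ ends of links. Every piece but the last attains at least half of one of these
bounds, so there are at most $\nu=7/\theta$ pieces.

We insert gadgets in rounds, until at least $2q$ have been inserted. Each round inserts one or two
gadgets and {\em uses} at most two pieces. Unused pieces remain arcs of the current cycle. Call a link
{\em available} if its gadget has not been inserted and both its ends are in unused pieces. At the
start of any round, at least $kN-4q\theta kN-2qk \ge kN/2$ links are available.

If an available link has both ends in one piece, we substitute it for the part of the piece between
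its ends. Otherwise, since $\nu n+\nu^2N<kN/2$, there are distinct unused pieces $I,J$ and more than
$|V(I)|+N$ available links with $y \in I$ and $z_g \in J$. Order $I$ and $J$ along the current cycle,
and order the gadgets with $z_g \in J$ by the position of $z_g$. Proposition \ref{grid} gives two of
these links with $y<y'$ and $z_g<z_{g'}$, and we switch on them. In both cases only vertices of the
pieces used are lost. The final cycle is admissible for the inserted gadgets, and its length is at
least $n-\gamma n/2-4q\theta n>(1-\gamma)n>\ell$. \qed

\medskip
Next we shorten this cycle. The counting in (a)--(c) below follows \cite[Lemma 2.8]{DMS2}.

\begin{lemma}\label{stuck}
We have $n=\Omega(k^2)$. Moreover, there are a constant $K$, a cycle $C_0$ with $\ell<|C_0| \le Kk$,
a set $X \sub V(C_0)$ with $|V(C_0) \sm X| \le \eps\ell/20$, and sets $N_v \sub N(v) \sm V(C_0)$ for
$v \in X$, such that
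\begin{itemize}
\item[(i)] $|N_v| \ge (1+0.8\eps)k$ and $\alpha(N_v) \le K$ for all $v \in X$,
\item[(ii)] every vertex belongs to at most $K$ of the sets $N_v$.
\end{itemize}
\end{lemma}

\nib{Proof.} Take the gadgets from Lemma \ref{route} and let $T$ be their union, so
$|T| \le 9q\eta k \le \eps k/10$. Let $C_0$ be a shortest admissible cycle of length at least
$\ell-r$, and write $m=|C_0|$. Since $G$ has no cycle of length $\ell$ we have $m>\ell$. Hence
\begin{equation}\label{nostep}
\mbox{no admissible cycle has length between $m-r$ and $m-1$.}
\end{equation}

Call the vertices of $C_0$ outside $T$ {\em free}. All but $O(\log k)$ vertices of $C_0$ are free,
and the free vertices form at most $3q$ arcs. Let $w=\lfloor r/2 \rfloor$. Cut each of these arcs
into {\em windows} of $w$ vertices, and possibly one smaller window. As $\eta$ is small we have
$3qw \le c_0k/2 \le m/2$. So some window has exactly $w$ vertices, and the number $W$ of windows is at
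most $2m/w$. For a free vertex $v$, let $N_v=N(v) \sm (V(C_0) \cup T)$ and let $f(v)$ be the number
of its free neighbours. Then $|N_v| \ge (1+0.9\eps)k-f(v)$.

The following statements hold by (\ref{nostep}).
\begin{itemize}
\item[(a)] Each window induces a path.
\item[(b)] There are at most $4w$ edges between any two windows. Otherwise Proposition \ref{grid}
gives three edges that are increasing in both windows, and switching on the first and third shortens
$C_0$ by between $2$ and $2w$.
\item[(c)] If $u,v$ are at distance at least $3$ in one window then $N_u \cap N_v=\emptyset$.
\item[(d)] If $u,v$ are at distance at least $4$ in one window then no edge joins $N_u$ to $N_v$.
\end{itemize}
By (a) and (b), every window $I$ satisfies $\sum_{v \in I}f(v) \le 4wW \le 8m$. If $I$ has $w$
vertices, then (c) gives
$$3n \ge \sum_{v \in I}|N_v| \ge wk-8n,$$
so $w \le 11n/k$. If $t=\lfloor \gamma n/(50k) \rfloor$ then $r \ge q\gamma n/(100k) \ge 30n/k$,
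which is a contradiction. Therefore $t=\lfloor \eta k \rfloor<\lfloor \gamma n/(50k) \rfloor$.
Thus $n=\Omega(k^2)$ and $w=\Omega(k)$.

By Theorem \ref{dms} and (\ref{nostep}), each arc of free vertices has at most
$\max\{4k,20k^2/r\}$ vertices. So $m=O(k)$ and $W=O(1)$. Summing over the free vertices, we get
$\sum f(v) \le 8mW=O(k)$. Applying (c) and (d) to every fourth vertex of a window, we also get
$\sum \alpha(N_v) \le 4Wk=O(k)$. We can therefore choose a constant $K \ge \max\{m/k,3W\}$ such that
at most $\eps c_0k/40$ free vertices have $f(v)>K$ or $\alpha(N_v)>K$. Let $X$ consist of the other
free vertices. Then (i) holds, and (ii) follows from (c). \qed

\medskip
We have no further need of the gadgets. Put $L=\lceil 20K/(\eps c_0) \rceil$ and
$\sigma=\eps/(10K)$. Among all cycles of length at least $\ell$, choose $C$ to minimise
$$|C|+L\,|V(C) \sm V(C_0)|.$$
Comparison with $C_0$ shows that $\ell<|C| \le Kk$ and $|V(C) \sm V(C_0)| \le Kk/L \le \eps c_0k/20$.
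In particular, at most $\eps|C|/10$ vertices of $C$ are not in $X$. The choice of $C$ also has the
following consequence.

\medskip
\noindent $(\star)$ \ If an ear of $C$ of length $p$ is substituted for an arc of length more than
$p+L(p-1)$, then the resulting cycle has length less than $\ell$.

\medskip
Orient $C$. For each $v \in X \cap V(C)$ apply Proposition \ref{greedy} to $G[N_v \sm V(C)]$, which
has at least $(1+0.7\eps)k$ vertices. This gives an independent set $I_v$ of size at most $K$ and
numbers $\tau(v,x)$ for $x \in I_v$. Call $(v,x)$ a {\em fan} if $x \in I_v$ and
$\tau(v,x) \ge \sigma k$. For each $v$, the values of $\tau$ on its fans sum to at least
$(1+0.6\eps)k$. Also $\tau(v,x) \le \ell-2$, because a path with $\ell-1$ vertices in $N(v)$ would
give a cycle of length $\ell$.

Say that two different fans $(v,x)$ and $(v',x')$ {\em meet} if $x$ and $x'$ are equal or adjacent.
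Then $v \ne v'$, as $I_v$ is independent. We can form ears by going from $v$ to the far end of a path
given by Proposition \ref{greedy}, along this path to $x$, then to $x'$ if $x' \ne x$, and finally to
$v'$. This proves the following.

\medskip
\noindent $(\star\star)$ \ Suppose $(v,x)$ and $(v',x')$ meet, and $S$ is disjoint from
$V(C) \cup \{x,x'\}$. Then $C$ has an ear from $v$ to $v'$ avoiding $S$ of every length from $3$ to
$\tau(v,x)+1-|S \cap N_v|$.

\medskip
A {\em site} is a pair of fans $(v,x)$, $(v',x')$ that meet, such that the forward arc from $v$ to
$v'$ has length at most $2L+3$. We call this the arc of the site, and call $x,x'$ its {\em tips}.

\begin{lemma}\label{sites}
There is a family $\mathcal S$ of $\Omega(k)$ sites with pairwise disjoint arcs and pairwise disjoint
sets of tips.
\end{lemma}

\nib{Proof.} Let each fan $(v,x)$ cover the $\tau(v,x)$ consecutive vertices of $C$ that start at $v$
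and go forwards. The average number of fans covering a vertex of $C$ is at least
$(1-0.1\eps)(1+0.6\eps)k \ge (1+0.4\eps)k$. Fix a vertex $z$ covered by at least this many fans.
Among any $k+1$ fans there are two that meet, since $\alpha(G)=k$. So the fans covering $z$ include
$0.2\eps k$ disjoint pairs that meet.

Consider such a pair $(v,x)$, $(v',x')$, where $v$ is further behind $z$ than $v'$ is. The forward
arc from $v$ to $v'$ has some length $d<\tau(v,x)$. By $(\star\star)$ we can replace this arc by an
ear of any length from $3$ to $\tau(v,x)+1$. The longest of these ears gives a cycle of length more
than $|C|>\ell$. If $d>2L+3$ then, by $(\star)$, the shortest gives a cycle of length less than
$\ell$, so one of them gives length exactly $\ell$. Hence $d \le 2L+3$, and the pair is a site.

By Lemma \ref{stuck}, any vertex occurs in at most $K$ fans. So each of these sites shares a tip or
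a vertex of its arc with only $O(1)$ others, and we can choose $\mathcal S$ greedily. \qed

\begin{lemma}\label{lengthen}
Suppose $D$ is a cycle that has at most $2\sqrt{k}$ vertices outside $C$ and contains the arcs of at
least a tenth of the sites in $\mathcal S$. Then $|D| \ge \ell-1$.
\end{lemma}

\nib{Proof.} Suppose $|D| \le \ell-2$. Reserve $\lfloor \sqrt{k} \rfloor$ sites of $\mathcal S$ whose
arcs are in $D$ and whose tips are not on $D$. Since $\ell \le Kk$, we can write $\ell-|D|$ as a sum of
$O(1)$ integers between $2$ and $\sigma k/4$. We lengthen $D$ by each summand $h$ in turn, using a new
reserved site each time and avoiding the tips of the other reserved sites.

At a given step, let $S$ consist of the reserved tips and the vertices of the current cycle outside
$C$. Then $|S| \le 2Kk$. By Lemma \ref{stuck}(ii), at most $4K^2/\sigma$ vertices $v$ have
$|S \cap N_v|>\sigma k/2$. So there is an unused reserved site $(v,x)$, $(v',x')$ with
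$|S \cap N_v| \le \sigma k/2$. If its arc has length $d$ then $3 \le d+h \le \sigma k/2$. By
$(\star\star)$ we can replace this arc by an ear of length $d+h$ avoiding $S \sm \{x,x'\}$. After the
last step we have a cycle of length $\ell$, a contradiction. \qed

\medskip
We can now prove the statement from which all three theorems will follow.

\begin{lemma}\label{structure}
We have $\ell \le 2k$. Also, there is an integer $b=b(\eps)$ with the following property. For any fixed
integer $\rho \ge 1$, if $n$ is sufficiently large then some vertex $v$ has
$\alpha(B(v,\rho)) \le b\rho$ and $B(v,\rho) \ne V(G)$.
\end{lemma}

\nib{Proof.} Call an ear of length $p \le \sqrt{k}$ a {\em shortcut} if both arcs between its ends
have length more than $p$. Call it {\em strong} if both have length more than $p+L(p-1)$. A shortcut
splits a cycle into two shorter cycles. Every arc of a site of $\mathcal S$ on the original cycle,
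with at most two exceptions, lies in one of them.

We claim that if $C$ has a strong shortcut then $G$ has a cycle $D$ of length $\ell-1$ with no
shortcut. Indeed, by $(\star)$ both of the new cycles have length less than $\ell$. One of them, say
$D$, contains at least a third of the arcs of $\mathcal S$, so $|D|=\ell-1$ by Lemma \ref{lengthen}.
A shortcut of $D$ would give a still shorter cycle with at least a tenth of the arcs of $\mathcal S$
and at most $2\sqrt{k}$ vertices outside $C$. This contradicts Lemma \ref{lengthen}, so the claim holds.

Suppose $\ell \ge 2k+1$. Then $|C| \ge 2k+2$, so $C$ has a chord, which is a strong shortcut. Let $D$ be
given by the claim. It is an induced cycle of length at least $2k$. Choose $y \notin V(D)$. No two
neighbours of $y$ are consecutive on $D$, as there is no cycle of length $\ell$. No two are at distance
at least $3$ on $D$, as there is no shortcut. So there is $z \in V(D)$ such that the only possible
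neighbours of $y$ on $D$ are the two vertices next to $z$. Deleting these two vertices and $z$ from $D$
leaves an induced path with at least $2k-3$ vertices. Alternate vertices of this path, together with
$y$ and $z$, form an independent set of size at least $k+1$. This contradiction shows that $\ell \le 2k$.

By the claim, in all cases there is a cycle $D$ of length at least $\ell-1$ with no strong shortcut.
Any path between two vertices of $D$ splits into ears and edges of $D$. Hence two vertices of $D$ at
distance $p \le \sqrt{k}$ in $G$ are at distance at most $(L+1)p$ on $D$. We can choose at least
$c_0k/(5(L+1)\rho)$ vertices of $D$ whose pairwise distances on $D$ exceed $(L+1)(2\rho+1)$. The balls
of radius $\rho$ around them are disjoint and have no edges between them. So one of these balls has
independence number at most $b\rho$, where $b=\lceil 5(L+1)/c_0 \rceil$, and it is not the whole
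vertex set. \qed

\medskip
\nib{Proof of Theorem \ref{spectrum}.}
We may assume $\eps<1$. Suppose $G$ has no cycle of length $\ell$, where $3 \le \ell \le n$. By Lemma
\ref{structure} we have $\ell \le 2\alpha(G)$, and some vertex $v$ has $\alpha(B(v,2)) \le 2b$. Lemma
\ref{blob} gives a set $Q$ of at least $\delta(G)+1$ vertices with $\kappa(G[Q])>2b \ge \alpha(Q)$. By
Theorems \ref{ce} and \ref{ks}, the graph $G[Q]$ is pancyclic. Thus $\ell>\delta(G)+1$. \qed

\medskip
\nib{Proof of Theorem \ref{main}.}
If $\alpha(G)=1$ then $G$ is complete. Otherwise $\delta(G) \ge 3\alpha(G)/2$, so Theorem
\ref{spectrum} applies with $\eps=1/2$. As $\delta(G)+1 \ge 2\alpha(G)$, it gives every length. \qed

\medskip
\nib{Proof of Theorem \ref{three}.}
Again assume that $\eps<1$ and that some length $3 \le \ell \le n$ is missing. Lemma \ref{stuck} gives
$n>ck^2$ for some $c=c(\eps)>0$. It remains to obtain a contradiction when $G$ is $3$-connected.

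Take $b$ from Lemma \ref{structure}. Choose $M$ so that every $3$-colouring of the edges of $K_M$ has a
monochromatic $K_{4b+1}$, and put $\rho=20M$. Let $B=B(v,\rho)$ be the ball given by Lemma
\ref{structure}, and let $Y_j$ be the set of vertices at distance $j$ from $v$. There are $\rho/4$ even
values of $j$ in $(\rho/2,\rho]$, and no edges between the corresponding sets $Y_j$. So one of them,
say $Y$, has $\alpha(Y) \le 4b$. Since $Y$ separates $v$ from $V(G) \sm B$, we have $|Y| \ge 3$.

For $1 \le i \le M$ apply Lemma \ref{blob}, with $a=b\rho$, to a vertex of $Y_{5i}$. We obtain disjoint
sets $Q_1,\dots,Q_M \sub B(v,\rho/2)$ with $|Q_i| \ge \delta(G)+1$ and $\kappa(G[Q_i])>\alpha(Q_i)$. By
Menger's theorem there are three disjoint paths $P_{i,1},P_{i,2},P_{i,3}$ from $Q_i$ to $Y$. We stop
each at its first vertex $y_{i,h}$ in $Y$, so that it lies in $B$.

There must be $i \ne i'$ such that $y_{i,h}$ and $y_{i',h}$ are equal or adjacent for all three values
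of $h$. Otherwise we could colour each pair $\{i,i'\}$ by a value of $h$ for which this fails, and the
choice of $M$ would give an independent set of size $4b+1$ in $Y$. Any one vertex meets at most one of
the three paths from $Q_i$, and at most one of those from $Q_{i'}$. So it misses both $P_{i,h}$ and
$P_{i',h}$ for some $h$, and does not separate $Q_i$ from $Q_{i'}$ in $G[B]$. By Menger's theorem,
$G[B]$ has two disjoint paths from $Q_i$ to $Q_{i'}$ that meet these sets only at their ends.

Theorem \ref{ce} provides Hamilton paths of $G[Q_i]$ and $G[Q_{i'}]$ that complete these two paths to
a cycle of length at least $2\delta(G)+2>2k$. The vertex set of this cycle has independence number at
most $b\rho$, so it induces a pancyclic graph by Theorem \ref{ks}. Hence $\ell>2k$, contrary to Lemma
\ref{structure}. \qed

\section{Concluding remarks}

Theorem \ref{main} determines the threshold apart from finitely many graphs. Since $n>\delta(G)$, it
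implies that a Hamiltonian graph of any order with $\delta(G) \ge \max\{2\alpha(G)-1,n_0\}$ is
pancyclic. We expect that $\delta(G) \ge 2\alpha(G)-1$ is sufficient for all $n$. We have not proved
this, and the value of $n_0$ given by our argument is very large.

The degree condition in Theorems \ref{spectrum} and \ref{three} is optimal only asymptotically. The
slack $\eps\alpha(G)$ is used to put vertices back in Lemma \ref{top} and for the weighting in Lemma
\ref{sites}, and we do not know how to remove it.

\medskip
\nib{Question.} Is every sufficiently large $3$-connected Hamiltonian graph with
$\delta(G)>\alpha(G)$ pancyclic?

\medskip
A positive answer would be a common strengthening of Letzter's theorem \cite{L} and the $3$-connected
case of Theorem \ref{three}.

\begin{thebibliography}{99}

\bibitem{B} J. A. Bondy, Pancyclic graphs: recent results, in: Infinite and finite sets
(Keszthely, 1973), {\em Colloq. Math. Soc. J\'anos Bolyai}, 181--187.

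\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, A note on Hamiltonian circuits,
{\em Discrete Math.} {\bf 2} (1972), 111--113.

\bibitem{D} A. Dankovics, Low independence number and Hamiltonicity implies pancyclicity,
arXiv:1809.07736.

\bibitem{DMS1} N. Dragani\'c, D. Munh\'a Correia and B. Sudakov, Pancyclicity of Hamiltonian graphs,
{\em J. Eur. Math. Soc.} {\bf 28} (2026), 4047--4062.

\bibitem{DMS2} N. Dragani\'c, D. Munh\'a Correia and B. Sudakov, Chv\'atal--Erd\H{o}s condition for
pancyclicity, arXiv:2301.10190.

\bibitem{E} P. Erd\H{o}s, Some problems in graph theory, in: Hypergraph Seminar,
{\em Lecture Notes in Math.} {\bf 411}, Springer, 1974, 187--190.

\bibitem{EFRS} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, On cycle--complete graph
Ramsey numbers, {\em J. Graph Theory} {\bf 2} (1978), 53--64.

\bibitem{GHS} R. J. Gould, P. E. Haxell and A. D. Scott, A note on cycle lengths in graphs,
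{\em Graphs Combin.} {\bf 18} (2002), 491--498.

\bibitem{JO} B. Jackson and O. Ordaz, Chv\'atal--Erd\H{o}s conditions for paths and cycles in graphs
and digraphs: a survey, {\em Discrete Math.} {\bf 84} (1990), 241--254.

\bibitem{KS} P. Keevash and B. Sudakov, Pancyclicity of Hamiltonian and highly connected graphs,
{\em J. Combin. Theory Ser. B} {\bf 100} (2010), 456--467.

\bibitem{LS} C. Lee and B. Sudakov, Hamiltonicity, independence number, and pancyclicity,
arXiv:1104.3334.

\bibitem{L} S. Letzter, Pancyclicity of highly connected graphs, arXiv:2306.12579.

\bibitem{LYZ} Z. Liu, C. Yang and Q. Zeng, Pancyclicity of graphs containing a triangle under the
Chv\'atal--Erd\H{o}s condition, arXiv:2612.09849.

\end{thebibliography}
\end{document}
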